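\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\norm}[2][2]{\|#2\|_{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\numberwithin{equation}{section}

\title{A direct energy proof of the planetary geostrophic approximation\\ of the Boussinesq equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the three theorems of Budahazy and Liu on the three dimensional Boussinesq equations in the planetary geostrophic scale: uniform bounds for global weak solutions, convergence to the planetary geostrophic equations, and global strong solutions for large data. We estimate the original unknowns and do not decompose the flow. Viscosity absorbs buoyancy, and the uniform bounds follow from the maximum principle and four linear differential inequalities, integrated one after another. The argument covers every scaling exponent $\alpha>0$, rather than $0<\alpha<2$.
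\end{abstract}

\section{Introduction}

\subsection{The Boussinesq system and its planetary geostrophic limit}

Let $u=(v,w)$ be the velocity of a fluid in $\mathbb T^3$, with horizontal part $v\in\mathbb R^2$ and vertical part $w\in\mathbb R$, and let $T$ and $p$ be its temperature and pressure. For $\varepsilon\in(0,1)$, $\alpha>0$, and a prescribed heat source $Q$, we study the scaled \textit{Boussinesq equations}
\begin{equation*}\tag{BE}\label{BE}
\begin{cases}
\partial_t v+u\cdot\nabla v+\varepsilon^{-\alpha}(\nabla_h p+v^\perp-\Delta v)=0,\\
\partial_t w+u\cdot\nabla w+\varepsilon^{-\alpha-2}(\partial_z p+T)-\varepsilon^{-\alpha}\Delta w=0,\\
\nabla_h\cdot v+\partial_z w=0,\\
\partial_t T+u\cdot\nabla T-\Delta T=Q,
\end{cases}
\end{equation*}
where $\nabla_h=(\partial_x,\partial_y)$ and $v^\perp=(-v_2,v_1)$. The expected limit as $\varepsilon\to0$ is the system of \textit{planetary geostrophic equations} for $u_p=(v_p,w_p)$, $T_p$, and $p_p$:
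\begin{equation*}\tag{PGE}\label{PGE}
\begin{cases}
\nabla_h p_p+v_p^\perp-\Delta v_p=0,\\
\partial_z p_p+T_p=0,\\
\nabla_h\cdot v_p+\partial_z w_p=0,\\
\partial_t T_p+u_p\cdot\nabla T_p-\Delta T_p=Q.
\end{cases}
\end{equation*}

We work in the symmetry class of \cite{BL}. A field $u=(v,w)$ is called \textit{admissible} if
\begin{equation}\label{admissible}
\nabla\cdot u=0,\qquad \int_{\mathbb T^3}v\,d\mathbf x=0,\qquad v\text{ is even in }z,\qquad w\text{ is odd in }z.
\end{equation}
Throughout, velocities are admissible, pressures are even in $z$, and temperatures and $Q$ are odd in $z$. This includes the initial data. The parities encode the boundary conditions $w=T=0$ and $\partial_zv=0$ on $\{z\in\mathbb Z\}$.

\smallskip

The well-posedness of the viscous planetary geostrophic equations was studied by Samelson, Temam, and Wang \cite{STW} and by Cao and Titi \cite{CT}. Bresch, G\'erard-Varet, and Grenier \cite{BGG} derived a related model from the primitive equations for prepared data. The passage from \eqref{BE} to \eqref{PGE} for general data is due to Budahazy and Liu \cite{BL}, who treat $0<\alpha<2$. They split the velocity into a \textit{buoyancy flow} $u_T=(v_T,w_T)$, defined by
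\begin{equation*}\tag{BF}\label{BF}
\nabla_hp_T+v_T^\perp-\Delta v_T=0,\qquad \partial_zp_T+T=0,\qquad \nabla_h\cdot v_T+\partial_zw_T=0,
\end{equation*}
and a \textit{free flow} $u-u_T$. The evolution equations of the free flow and the temperature produce seven terms to estimate at the $L^2$ level and eighteen at the $H^1$ level. Each level is closed by a Gr\"onwall argument for small $\varepsilon$.

\smallskip

Two older singular limits are combined in \eqref{BE}, and we borrow from both. The first is the hydrostatic limit, justified through weak compactness by Az\'erad and Guill\'en \cite{AG}, and in strong norms by Li and Titi \cite{LT} and Pu and Zhou \cite{PZ}. There $w$ is controlled through incompressibility, and the advection through anisotropic Ladyzhenskaya inequalities \cite{CT,LT}. The second is the infinite Prandtl number limit of convection, analyzed by Wang \cite{W04,W07}; see also Miao and Yang \cite{MY} for large strong solutions without thermal diffusion. There the inertia carries a small coefficient, so that the velocity is bounded by the temperature and the viscosity dominates the nonlinearity.

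\smallskip

Our aim is to show that the large Prandtl number argument applies to \eqref{BE} as it stands, with $\varepsilon^{-\alpha}$ as the Prandtl number and with constants independent of the aspect ratio. This yields all three theorems of \cite{BL} without the free flow system, and with a single nonlinear term to estimate for the velocity and a single one for the temperature. The individual tools are classical. No result of \cite{BL} is assumed, and neither is the well-posedness of \eqref{PGE}.

\smallskip

The theorems are stated in section \ref{sec:results}. Section \ref{sec:strategy} explains the method and proves two elementary inequalities. Section \ref{sec:L2} contains the $L^2$ estimates, section \ref{sec:weak} the weak solutions and their limit, and section \ref{sec:strong} the strong solutions. Appendix \ref{sec:rate}, on which the theorems do not depend, recovers the bound of \cite{BL} on the size of the free flow.

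\subsection{Main results}\label{sec:results}

The following statements contain theorems 1.1--1.3 of \cite{BL}. In all of them $\alpha>0$ is arbitrary, and $K$ denotes a finite constant that depends only on the norms of the data and of $Q$ appearing in the hypotheses.

\begin{theorem}[Uniformly bounded weak solutions]\label{thm:weak}
Let $u_0=(v_0,w_0)\in L^2$, $T_0\in L^\infty$, and $Q\in L^1(0,\infty;L^\infty)\cap L^2(0,\infty;L^2)$. For every $\varepsilon\in(0,1)$, system \eqref{BE} has a global weak solution with initial value $(u_0,T_0)$ such that
\begin{equation}\label{bound:weak}
\sup_{t\ge0}\bigl\{\norm{v,\varepsilon w,T}^2+\norm[\infty]{T}^2\bigr\}
+\int_0^\infty\bigl\{\norm[H^1]{v,\varepsilon w,T}^2+\norm{w}^2\bigr\}\,dt\le K.
\end{equation}
\end{theorem}
\begin{proof}
See sections \ref{sec:L2} and \ref{sec:existence}.
\end{proof}

\begin{theorem}[Planetary geostrophic limit]\label{thm:limit}
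Consider the solutions constructed for theorem \ref{thm:weak}, together with their buoyancy flows. Every sequence $\varepsilon\to0$ has a subsequence along which, for all $\mathcal T\in(0,\infty)$,
\begin{gather}
v,\,v_T\to v_p\ \text{ in }L^2(0,\mathcal T;H^1),\qquad
w,\,w_T\to w_p\ \text{ and }\ T\to T_p\ \text{ in }L^2(0,\mathcal T;L^2),\label{conv:strong}\\
(v_T,\nabla v_T,w_T,T)\rightharpoonup(v_p,\nabla v_p,w_p,T_p)\ \text{ weakly in }L^2(0,\mathcal T;H^1),\text{ weakly-$*$ in }L^\infty(0,\mathcal T;L^2).\label{conv:weak}
\end{gather}
The limit is a global weak solution to \eqref{PGE} with $T_p(0)=T_0$, and
\[
v_p\in L^\infty(0,\infty;H^1)\cap L^2(0,\infty;H^2),\qquad w_p,\,T_p\in L^\infty(0,\infty;L^2)\cap L^2(0,\infty;H^1).
\]
\end{theorem}
\begin{proof}
See section \ref{sec:limit}.
\end{proof}

\begin{theorem}[Large strong solutions]\label{thm:strong}
Suppose that the data in theorem \ref{thm:weak} also satisfy $u_0,T_0\in H^1$. There is $\varepsilon_1\in(0,1)$, given by \eqref{eps1}, below, such that for $\varepsilon<\varepsilon_1$ system \eqref{BE} has exactly one global strong solution with these data, and
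\begin{equation}\label{bound:strong}
\sup_{t\ge0}\bigl\{\norm[H^1]{v,\varepsilon w,T}^2+\norm{w}^2\bigr\}
+\int_0^\infty\bigl\{\norm[H^2]{v,\varepsilon w,T}^2+\norm[H^1]{w}^2\bigr\}\,dt\le K.
\end{equation}
\end{theorem}
\begin{proof}
See section \ref{sec:strong}.
\end{proof}

\subsection{Function spaces and notation}

We take $\mathbb T=\mathbb R/2\mathbb Z$; other periods only change the constants. Function spaces are over $\mathbb T^3$ unless indicated. We write $\norm[q]{\cdot}$ for the $L^q$ norm, $\ip{\cdot}{\cdot}$ for the $L^2$ inner product, and $\|f,g\|^2=\|f\|^2+\|g\|^2$. The symbol $\lesssim$ hides an absolute constant. Fourier coefficients are denoted by $\hat f(k)$, with $k=(k_h,k_3)\in\pi\mathbb Z^3$. For $f$ of zero mean, Parseval's identity gives $\norm{f}\le\norm{\nabla f}\le\norm{\nabla^2f}=\norm{\Delta f}$, and we set $\norm[H^{-m}]{f}=\norm{(-\Delta)^{-m/2}f}$.

A \textit{weak solution} to \eqref{BE} is a distributional solution with $u,T\in L^\infty(0,\mathcal T;L^2)\cap L^2(0,\mathcal T;H^1)$ for all finite $\mathcal T$, weakly continuous in time with values in $L^2$. It is \textit{strong} if $\nabla u$ and $\nabla T$ also belong to these spaces. A weak solution to \eqref{PGE} is a distributional solution with the regularity in theorem \ref{thm:limit} and with $T_p$ weakly continuous in $L^2$.

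We use the Aubin--Lions lemma \cite{Simon} in the following form: for $m\ge0$, a set bounded in $L^2(0,\mathcal T;H^1)\cap H^1(0,\mathcal T;H^{-m})$ is precompact in $L^2(0,\mathcal T;L^2)$. Initial values pass to weak limits in $H^1(0,\mathcal T;H^{-m})$.

\section{Strategy and two elementary inequalities}\label{sec:strategy}

Set
\[
\delta:=\varepsilon^\alpha\in(0,1),\qquad U:=(v,\varepsilon w).
\]
Given a smooth admissible field $(\phi,\psi)$, multiply $\eqref{BE}_1$ by $\delta\phi$ and $\eqref{BE}_2$ by $\delta\varepsilon^2\psi$, integrate, and add. The pressure drops out, and
\begin{equation}\label{momentum}
\delta\ip{\partial_tU+u\cdot\nabla U}{\Phi}+\ip{\nabla U}{\nabla\Phi}+\ip{v^\perp}{\phi}+\ip{T}{\psi}=0,\qquad \Phi:=(\phi,\varepsilon\psi).
\end{equation}
Conversely, \eqref{momentum} for all admissible trigonometric polynomials gives back $\eqref{BE}_{1,2}$. Indeed, a field of zero mean with the parities in \eqref{admissible} that annihilates these polynomials has its $k$-th Fourier coefficient parallel to $k$, and so is the gradient of an even distribution.

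In \eqref{momentum}, buoyancy and viscosity have the same size. Since $\norm{w}\le\norm{\nabla v}$, the latter absorbs the former. The resulting energy inequalities have a small coefficient $\delta$ in front of the time derivative, but this costs nothing: for a constant $b$, the integrating factor $e^{t/\delta}$ shows that
\begin{equation}\label{ode}
\delta y'+y\le b\quad\Longrightarrow\quad y(t)\le\max\{y(0),b\}.
\end{equation}
We will estimate $T$, $U$, $\nabla U$, and $\nabla T$ in this order; see \eqref{E1}, \eqref{E2}, \eqref{E3}, and \eqref{E4}, below. The right hand side of each of these inequalities is controlled by $Q$ and the dissipation in an earlier one. The anisotropy enters through the next proposition, whose second part is a variant of the Ladyzhenskaya-type inequalities in \cite{CT} and \cite[section 2]{LT}.

\begin{proposition}[Anisotropic inequalities]\label{prop:aniso}
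\textup{(i)} If $u=(v,w)$ is admissible, then for $s=0,1$,
\begin{equation}\label{uv}
\norm{\nabla^su}\le\norm{\nabla^{s+1}v},\qquad \norm{\partial_z\nabla^su}\le\norm{\nabla^{s+1}v}.
\end{equation}
\textup{(ii)} If $f,g\in H^1$, possibly vector-valued, and $g$ has zero mean, then
\begin{equation}\label{lady}
\int_{\mathbb T^3}|f||g|^2\,d\mathbf x\lesssim\norm{f,\partial_zf}\,\norm{g}\,\norm{\nabla g}.
\end{equation}
\end{proposition}

\begin{proof}
(i) Incompressibility reads $k_3\hat w=-k_h\cdot\hat v$, so $|k_3||\hat u|\le|k||\hat v|$. If $k_3\ne0$, then $|k_3|\ge1$. If $k_3=0$, then $\hat w=0$ by oddness. As $\hat u(0)=0$, in all cases
\begin{equation}\label{symbol}
\max\{1,|k_3|\}\,|\hat u(k)|\le|k||\hat v(k)|.
\end{equation}
Parseval's identity gives \eqref{uv}.

(ii) On each horizontal slice, H\"older's inequality and Ladyzhenskaya's inequality give
\[
\int_{\mathbb T^2}|f||g|^2\,dxdy\le\norm[L^2(\mathbb T^2)]{f}\norm[L^4(\mathbb T^2)]{g}^2
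\lesssim\norm[L^2(\mathbb T^2)]{f}\norm[L^2(\mathbb T^2)]{g}\norm[H^1(\mathbb T^2)]{g}.
\]
By the fundamental theorem of calculus, $\sup_z\norm[L^2(\mathbb T^2)]{f}\lesssim\norm{f,\partial_zf}$. Now integrate in $z$ and use the Cauchy--Schwarz and Poincar\'e inequalities.
\end{proof}

\section{The approximating system and the $L^2$ estimates}\label{sec:L2}

We use the standard semi-Galerkin scheme, which truncates only the velocity and thus keeps the maximum principle. Let $P_N$ be the Fourier projection onto $|k|\le N$, and let $X_N$ be the finite dimensional space of real admissible fields in its range. We seek $u(t)\in X_N$ and an odd $T(t)\in L^2$ such that
\begin{equation}\label{approx}
\begin{cases}
\text{\eqref{momentum} holds for all }(\phi,\psi)\in X_N,\\
\partial_tT-\Delta T=Q-\nabla\cdot(uT),\\
(u,T)\vert_{t=0}=(P_Nu_0,T_0).
\end{cases}
\end{equation}
The first line is an ordinary differential equation for $u$. Write the second in Duhamel form and use $\norm{e^{t\Delta}\nabla\cdot(uT)}\le t^{-1/2}\norm[\infty]{u}\norm{T}$. The contraction principle then gives a local solution, continuous with values in $X_N\times L^2$, which extends as long as $\norm{u,T}$ stays bounded. On compact time intervals the heat equation has its right hand side in $L^2_tH^{-1}$, so $T\in L^2_tH^1\cap H^1_tH^{-1}$. The right hand side is then in $L^2_tL^2$, so $T\in L^2_tH^2\cap H^1_tL^2$ if $T_0\in H^1$. This regularity justifies the computations below.

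Denote
\[
M:=\norm[\infty]{T_0}+\int_0^\infty\norm[\infty]{Q}\,dt,\qquad A:=\norm{T_0}^2+\int_0^\infty\norm{Q}^2\,dt.
\]

\begin{proposition}[$L^2$ estimates]\label{prop:L2}
The solution to \eqref{approx} is global. For all $t\ge0$,
\begin{gather}
\norm[\infty]{T(t)}\le M,\qquad \norm{T(t)}^2+\int_0^t\norm{\nabla T}^2\,ds\le A,\label{T0}\\
\norm{U(t)}^2\le\max\{\norm{u_0}^2,A\},\qquad \int_0^t\norm{\nabla U}^2\,ds\le\norm{u_0}^2+A.\label{U0}
\end{gather}
Moreover, $\int_0^\infty\bigl(\norm{u}^2+\norm[H^{-1}]{\partial_tT}^2\bigr)\,dt\le K$.
\end{proposition}

\begin{proof}
Let $m(t)=\norm[\infty]{T_0}+\int_0^t\norm[\infty]{Q}\,ds$ and $\theta=(\pm T-m)_+$. Testing the temperature equation with $\pm\theta$ gives $\frac{d}{dt}\norm{\theta}^2\le0$, so $\theta=0$ and $|T|\le M$. Testing it with $T$ and using $2\ip{Q}{T}\le\norm{Q}^2+\norm{\nabla T}^2$ gives
\begin{equation}\label{E1}
\frac{d}{dt}\norm{T}^2+\norm{\nabla T}^2\le\norm{Q}^2.
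\end{equation}
This proves \eqref{T0}.

Next take $(\phi,\psi)=u$ in \eqref{momentum}. The advection and Coriolis terms vanish, leaving
\begin{equation}\label{energy}
\frac\delta2\frac{d}{dt}\norm{U}^2+\norm{\nabla U}^2=-\ip{T}{w}.
\end{equation}
By \eqref{uv}, the right hand side is at most $\norm{T}\norm{\nabla U}$. Hence
\begin{equation}\label{E2}
\delta\frac{d}{dt}\norm{U}^2+\norm{\nabla U}^2\le\norm{T}^2.
\end{equation}
Since $\norm{U}\le\norm{\nabla U}$, the first bound in \eqref{U0} follows from \eqref{ode}. The second follows by integrating \eqref{E2}. In particular the solution is global. The last assertion holds because $\norm{u}\le\norm{\nabla U}$ and $\norm[H^{-1}]{\partial_tT}\le\norm{Q}+\norm{\nabla T}+M\norm{u}$.
\end{proof}

\section{Proof of theorems \ref{thm:weak} and \ref{thm:limit}}\label{sec:weak}

\subsection{The limit $N\to\infty$ and global weak solutions}\label{sec:existence}

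Fix $\varepsilon$. Taking $(\phi,\psi)=\Delta^{-2}\partial_tu$ in \eqref{momentum} and using $H^2\subset L^\infty$, we find
\[
\delta\norm[H^{-2}]{\partial_tU}\lesssim\norm{u}\norm{\nabla U}+\norm{U}+\varepsilon^{-1}\norm{T}.
\]
Since $|u|\le\varepsilon^{-1}|U|$, proposition \ref{prop:L2} shows that the solutions $(u,T)$ to \eqref{approx} are bounded in $L^2(0,\infty;H^1)\cap H^1(0,\infty;H^{-2})$, independently of $N$. A subsequence converges weakly in this space and, by the Aubin--Lions lemma, strongly in $L^2(0,\mathcal T;L^2)$ for every $\mathcal T$. The quadratic terms therefore converge in distributions, and the limit is a weak solution to \eqref{BE} with initial value $(u_0,T_0)$.

By lower semicontinuity and weak continuity in time, the limit obeys all the bounds in proposition \ref{prop:L2}. These give \eqref{bound:weak} and prove theorem \ref{thm:weak}. Integrating \eqref{energy} before passing to the limit also gives, for every $\mathcal T$,
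\begin{equation}\label{energy-ineq}
\int_0^{\mathcal T}\norm{\nabla v}^2\,dt\le\frac\delta2\norm{u_0}^2-\int_0^{\mathcal T}\ip{T}{w}\,dt.
\end{equation}

\subsection{The limit $\varepsilon\to0$ and the planetary geostrophic equations}\label{sec:limit}

We first solve the linear system \eqref{BF}; compare \cite[proposition 3.1]{BL}.

\begin{proposition}[The linear balance]\label{prop:BF}
For each odd $T\in L^2$, system \eqref{BF} has exactly one admissible solution $u_T$. It is linear in $T$, and
\begin{equation}\label{BF-est}
\norm{\nabla v_T}^2=-\ip{T}{w_T},\qquad \norm[H^{s+1}]{v_T}+\norm[H^s]{w_T}\lesssim\norm[H^s]{T}\quad(s=-1,0,1).
\end{equation}
\end{proposition}

\begin{proof}
In Fourier variables, pair the first two equations with $\hat v_T$ and $\hat w_T$, add, and take real parts. The pressure and Coriolis terms vanish, so by \eqref{symbol},
\[
|k|^2|\hat v_T|^2=-\operatorname{Re}\bigl(\hat T\,\overline{\hat w_T}\bigr)\le|\hat T||k||\hat v_T|,\qquad\text{whence}\qquad|\hat w_T|\le|k||\hat v_T|\le|\hat T|.
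\]
This gives uniqueness and \eqref{BF-est}. For existence, note that $T$ has only modes with $k_3\ne0$. On each of them the equations determine $\hat p_T$, $\hat v_T$, and $\hat w_T$ in turn, with the required parities, since the map $\xi\mapsto|k|^2\xi+\xi^\perp$ has determinant $|k|^4+1$.
\end{proof}

\paragraph{Weak limits.}
By the bounds in proposition \ref{prop:L2} and the Aubin--Lions lemma, along a subsequence and for every $\mathcal T$,
\[
v\rightharpoonup v_p\ \text{ in }L^2(0,\infty;H^1),\qquad w\rightharpoonup w_p\ \text{ in }L^2(0,\infty;L^2),\qquad T\to T_p\ \text{ in }L^2(0,\mathcal T;L^2).
\]
Also $T\rightharpoonup T_p$ weakly in $L^2(0,\infty;H^1)\cap H^1(0,\infty;H^{-1})$ and weakly-$*$ in $L^\infty(0,\infty;L^2)$. Thus $uT\to u_pT_p$ in distributions, and $T_p$ solves $\eqref{PGE}_4$ with $T_p(0)=T_0$.

Now fix $(\phi,\psi)$ in \eqref{momentum}. As $u$ and $\nabla U$ are bounded in $L^2(0,\infty;L^2)$, the first term is $O(\delta)$ as a distribution in time, and the vertical viscous term $\varepsilon\ip{\varepsilon\nabla w}{\nabla\psi}$ is $O(\varepsilon)$. Hence, for almost every $t$ and all admissible trigonometric polynomials $(\phi,\psi)$,
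\[
\ip{\nabla v_p}{\nabla\phi}+\ip{v_p^\perp}{\phi}+\ip{T_p}{\psi}=0.
\]
Recovering the pressure as in section \ref{sec:strategy}, we obtain the rest of \eqref{PGE}. In other words $u_p$ is the buoyancy flow of $T_p$, and \eqref{BF-est} gives its asserted regularity.

\paragraph{Strong convergence.}
By \eqref{energy-ineq}, the strong convergence of $T$, and the identity in \eqref{BF-est},
\[
\limsup_{\varepsilon\to0}\int_0^{\mathcal T}\norm{\nabla v}^2\,dt\le-\int_0^{\mathcal T}\ip{T_p}{w_p}\,dt=\int_0^{\mathcal T}\norm{\nabla v_p}^2\,dt.
\]
Together with weak convergence, this gives $v\to v_p$ in $L^2(0,\mathcal T;H^1)$. Then $w\to w_p$ in $L^2(0,\mathcal T;L^2)$, by \eqref{uv} applied to $u-u_p$. Finally, by \eqref{BF-est} the linear map $T\mapsto(v_T,\nabla v_T,w_T)$ is bounded on $L^2$ and on $H^1$. It carries the strong, weak, and weak-$*$ convergences of $T$ to the remaining assertions in \eqref{conv:strong}--\eqref{conv:weak}. Theorem \ref{thm:limit} is proved.

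\section{The $H^1$ estimates and the global strong solution}\label{sec:strong}

Let $u_0,T_0\in H^1$, and let $(u,T)$ solve \eqref{approx}. Both nonlinear terms are handled by the identity
\begin{equation}\label{ibp}
\ip{u\cdot\nabla g}{\Delta g}=-\sum_{j,l}\ip{\partial_lu_j\,\partial_jg}{\partial_lg}=\sum_{j,l}\ip{g\,\partial_lu_j}{\partial_j\partial_lg},\qquad g\in H^2,
\end{equation}
which follows from $\nabla\cdot u=0$ on integrating by parts, first in $x_l$ and then in $x_j$. We use the middle expression for $g=U$. For $g=T$ we use the last one with the maximum principle, a device familiar from the two dimensional Boussinesq theory.

\paragraph{Dissipation of the velocity.}
By \eqref{ibp}, \eqref{lady}, and \eqref{uv}, there is an absolute constant $c$ such that
\[
|\ip{u\cdot\nabla U}{\Delta U}|\le\int_{\mathbb T^3}|\nabla u||\nabla U|^2\,d\mathbf x\le c\norm{\nabla U}\norm{\Delta U}^2.
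\]
Take $(\phi,\psi)=-\Delta u$ in \eqref{momentum}. The Coriolis term vanishes and $\norm{\nabla w}\le\norm{\Delta U}$, so
\[
\frac\delta2\frac{d}{dt}\norm{\nabla U}^2+\norm{\Delta U}^2
=-\ip{\nabla T}{\nabla w}+\delta\ip{u\cdot\nabla U}{\Delta U}
\le\norm{\nabla T}^2+\Bigl(\frac14+c\delta\norm{\nabla U}\Bigr)\norm{\Delta U}^2.
\]
On any interval $[0,t]$ where $4c\delta\norm{\nabla U}\le1$, we therefore have
\begin{equation}\label{E3}
\delta\frac{d}{dt}\norm{\nabla U}^2+\norm{\Delta U}^2\le2\norm{\nabla T}^2.
\end{equation}
The time integral of the right hand side is already known from \eqref{T0}. Thus
\begin{equation}\label{U1}
\delta\norm{\nabla U(t)}^2+\int_0^t\norm{\Delta U}^2\,ds\le B:=\norm{\nabla u_0}^2+2A.
\end{equation}
From now on assume that
\begin{equation}\label{eps1}
\varepsilon<\varepsilon_1:=(2+16c^2B)^{-1/\alpha},
\end{equation}
so that $16c^2\delta B<1$. The continuous function $(4c\delta\norm{\nabla U})^2$ is at most $16c^2\delta B$ at $t=0$. By \eqref{U1} it keeps this bound for as long as it does not exceed $1$. Hence it never reaches $1$, and \eqref{E3}--\eqref{U1} hold for all time.

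\paragraph{Estimate of $\nabla T$.}
By \eqref{ibp}, \eqref{T0}, and \eqref{uv},
\[
|\ip{u\cdot\nabla T}{\Delta T}|\le\norm[\infty]{T}\norm{\nabla u}\norm{\nabla^2T}\le M\norm{\Delta U}\norm{\Delta T}.
\]
Testing the temperature equation with $-\Delta T$ and applying Young's inequality gives
\begin{equation}\label{E4}
\frac{d}{dt}\norm{\nabla T}^2+\norm{\Delta T}^2\le2M^2\norm{\Delta U}^2+2\norm{Q}^2.
\end{equation}
Integrating and using \eqref{U1}, we obtain
\begin{equation}\label{T1}
\norm{\nabla T(t)}^2+\int_0^t\norm{\Delta T}^2\,ds\le D:=\norm{\nabla T_0}^2+2M^2B+2A.
\end{equation}

\paragraph{Conclusion of the estimates.}
The right hand side of \eqref{E3} is now at most $2D$. Since $\norm{\nabla U}\le\norm{\Delta U}$, \eqref{ode} yields
\begin{equation}\label{U2}
\norm{\nabla U(t)}^2\le\max\{\norm{\nabla u_0}^2,2D\}.
\end{equation}
Estimates \eqref{U1}, \eqref{T1}, and \eqref{U2}, with $\norm{w}\le\norm{\nabla U}$ and $\norm{\nabla w}\le\norm{\Delta U}$, give \eqref{bound:strong} independently of $N$ and $\varepsilon$. The solution constructed in section \ref{sec:existence} inherits this bound, and is therefore strong.

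\paragraph{Uniqueness.}
Here $\varepsilon$ is fixed, and we argue as for the Navier--Stokes equations. Let $(\tilde u,\tilde T)$ be the difference between this solution $(u,T)$ and another strong solution with the same data. Put $\tilde U=(\tilde v,\varepsilon\tilde w)$ and $Z=(\delta^{1/2}\tilde U,\tilde T)$. Strong solutions have their advection terms, and hence their time derivatives, in $L^2(0,\mathcal T;L^2)$. So we may test the difference of the equations with $(\tilde u,\tilde T)$:
\[
\frac12\frac{d}{dt}\norm{Z}^2+\norm{\nabla Z}^2
\le-\ip{\tilde T}{\tilde w}-\delta\ip{\tilde u\cdot\nabla U}{\tilde U}-\ip{\tilde u\cdot\nabla T}{\tilde T}
\le C\norm[4]{Z}^2\le\norm{\nabla Z}^2+C'\norm{Z}^2.
\]
We used \eqref{bound:strong} and $\norm[4]{Z}^2\lesssim\norm{Z}^{1/2}\norm{\nabla Z}^{3/2}$, and the constants $C,C'$ depend on $\varepsilon$, $\alpha$, and $K$. Since $Z(0)=0$, it follows that $Z\equiv0$. Theorem \ref{thm:strong} is proved.

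\appendix
\section{The size of the free flow}\label{sec:rate}

In the course of their proof, Budahazy and Liu show that the free flow is $O(\varepsilon^{\alpha/2})$ when $0<\alpha<2$. We have not needed this, but it can be recovered from proposition \ref{prop:L2} by comparing $u$ with $u_T$, as they do.

\begin{proposition}[Free flow]
The solutions constructed in section \ref{sec:existence} satisfy
\[
\int_0^\infty\bigl\{\norm[H^1]{v-v_T}^2+\norm{w-w_T}^2\bigr\}\,dt\le K(\varepsilon^\alpha+\varepsilon^2).
\]
\end{proposition}

\begin{proof}
Let $(u,T)$ solve \eqref{approx}. In this proof $u_T\in X_N$ denotes the buoyancy flow of $P_NT$, and $U_T=(v_T,\varepsilon w_T)$. Then $\ip{\nabla v_T}{\nabla\phi}+\ip{v_T^\perp}{\phi}+\ip{T}{\psi}=0$ for $(\phi,\psi)\in X_N$. Subtract this from \eqref{momentum} and take $(\phi,\psi)=u-u_T$:
\[
\norm{\nabla(v-v_T)}^2=\varepsilon^2\ip{\nabla w}{\nabla(w_T-w)}
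+\delta\frac{d}{dt}\ip{U}{U_T-\tfrac12U}-\delta\ip{\partial_tU_T+u\cdot\nabla U_T}{U}.
\]
By \eqref{BF-est}, the first term on the right is at most $\frac14\varepsilon^2\norm{\nabla w_T}^2\lesssim\varepsilon^2\norm{\nabla T}^2$, while
\[
|\ip{U}{U_T-\tfrac12U}|\lesssim\norm{U,T}^2,\qquad |\ip{\partial_tU_T}{U}|\lesssim\norm[H^{-1}]{\partial_tT}\norm{\nabla U}.
\]
Since $\varepsilon|u|\le|U|$, inequalities \eqref{lady}, \eqref{uv}, and \eqref{BF-est} also give
\[
|\ip{u\cdot\nabla U_T}{U}|\le\int_{\mathbb T^3}\bigl(|u||\nabla v_T|^2+|u||v|^2+|\nabla u_T||U|^2\bigr)\,d\mathbf x
\lesssim\norm{U,T}\norm{\nabla U,\nabla T}^2.
\]
Hence $\int_0^\infty\norm{\nabla(v-v_T)}^2\,dt\le K(\delta+\varepsilon^2)$ by proposition \ref{prop:L2}. This bound survives the weak limit $N\to\infty$, and \eqref{uv} applied to $u-u_T$ completes the proof.
\end{proof}

\end{document}
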